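\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Half}{\mathbb H}
\newcommand{\SLE}{\mathrm{SLE}}

\title{A short proof that the topology of $\SLE_\kappa$ is random for $\kappa>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yearwood's theorem that two independent chordal $\SLE_\kappa$ curves are a.s.\ not related by a homeomorphism of $\overline\Half$. This holds for their ranges when $\kappa\in(4,8)$, and for the curves modulo parametrization when $\kappa\ge8$. Both cases follow from one lemma on scale invariance, once we exhibit a topological count which is finite but can be arbitrarily large.
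\end{abstract}

\section{Introduction}
\subsection{Initial overview}

Chordal $\SLE_\kappa$, defined by Schramm \cite{Sch}, is a random curve from $0$ to $\infty$ in the closed half-plane $\overline\Half=\Half\cup\R$. It is simple for $\kappa\le4$, touches itself and the real line for $4<\kappa<8$, and fills $\overline\Half$ for $\kappa\ge8$ \cite{RS,LSW}. In the first phase all samples have the same topology. Yearwood \cite{Y} proved that in the other two phases independent samples a.s.\ have different topologies. A related result of Miller, Sheffield and Werner \cite{MSW} is that for $\kappa\in(4,8)$ the range does not determine the curve.

The two phases are treated by separate arguments in \cite{Y}. For $\kappa\in(4,8)$, a binary sequence is read from the bubbles between the left and right boundaries of the curve. Scaling shows that an atom of its law would be periodic. Periodic sequences are then excluded using the conditional law of one boundary given the other and a support estimate for $\SLE_\kappa(\bar\rho)$ from \cite{MW}. For $\kappa\ge8$, crossings are counted between infinitely many marked boundary points, and harmonic measure estimates give bounds that are uniform over these counts.

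We borrow three ideas from \cite{Y}: scaling forces periodicity, the contacts between the two boundaries carry topological information, and so do the crossings between the two half-lines. The simplification comes from using an \emph{unbounded} sequence of integers. Such a sequence cannot be periodic, so all that remains is to show that large values have positive probability. In each phase this follows by iterating the Markov property of the curve itself. No quantitative estimate, support theorem or conditional law of a boundary curve is needed. SLE duality is used only for $\kappa<8$, and only through the qualitative picture in Proposition~\ref{duality}.

\subsection{Summary of results}

Let $\eta^1,\eta^2$ be independent chordal $\SLE_\kappa$ curves in $\Half$ from $0$ to $\infty$. We prove both main theorems of \cite{Y}.

\begin{theorem}\label{thm1}
If $\kappa\in(4,8)$, then a.s.\ no homeomorphism $\Phi:\overline\Half\to\overline\Half$ maps the range of $\eta^1$ onto the range of $\eta^2$.
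\end{theorem}

Here we count how many complementary components along one half-line touch a given component along the other. This adjacency relation is the one studied by Gwynne and Pfeffer \cite{GP}.

\begin{theorem}\label{thm2}
If $\kappa\ge8$, then a.s.\ there are no homeomorphisms $\Phi:\overline\Half\to\overline\Half$ and $\psi:[0,\infty)\to[0,\infty)$ such that $\Phi\circ\eta^1=\eta^2\circ\psi$.
\end{theorem}

Here we count the trips made by the curve between a piece of itself and the positive half-line.

\begin{remark}
The proofs never use that the two curves have the same parameter. They apply unchanged to independent curves with $\kappa_1,\kappa_2\in(4,8)$, or with $\kappa_1,\kappa_2\ge8$. If $\kappa_1<8\le\kappa_2$, only one of the curves fills $\overline\Half$. So the conjecture in \cite[Section 1.2]{Y} holds for independent curves. We make no claim about other couplings.
\end{remark}

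\section{Preliminaries}

Let $\eta$ be an $\SLE_\kappa$ with $\kappa>4$, parametrized by capacity, with Loewner maps $g_t$ and driving function $W_t=\sqrt\kappa B_t$. We recall some standard facts from \cite{RS}, \cite{LSW} and \cite[Chapters 4 and 6]{Law}.

The curve is continuous and transient, that is, $|\eta(t)|\to\infty$. Its law is invariant under reflection in the imaginary axis and under the scalings $\eta\mapsto\lambda\eta(\cdot/\lambda^2)$. Brownian scaling is ergodic, so a scale-invariant function of $\eta$ is a.s.\ constant. The probability that $\eta$ visits $0$ after time $t>0$ does not depend on $t$, by scaling, and tends to $0$, by transience. Hence a.s.\ $\eta$ never returns to $0$.

The swallowing time $T_x$ is the first time $\eta$ hits $[x,\infty)$ if $x>0$, or $(-\infty,x]$ if $x<0$. It is a.s.\ finite, so by scaling $\eta$ hits both open half-lines at arbitrarily small and arbitrarily large times. Moreover:
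\begin{itemize}
\item[(S1)] If $x<0<y$, then $\Prob[T_y<T_x]>0$ \cite[Proposition 6.33]{Law}.
\item[(S2)] If $\kappa<8$, then $\eta$ avoids any given compact subinterval of $(0,\infty)$ with positive probability \cite[Lemma 6.6]{RS}.
\item[(S3)] If $\kappa\ge8$, then a.s.\ $\eta(T_x)=x$ for all $x\ne0$ \cite[Proposition 6.8]{Law}.
\end{itemize}

Let $H_t$ be the unbounded component of $\Half\setminus\eta[0,t]$. The conformal map $h_t=g_t^{-1}(\cdot+W_t):\Half\to H_t$ extends continuously to $\overline\Half$, with $h_t(0)=\eta(t)$ and $h_t(\R)=\partial H_t$. There are $\alpha_t\le0\le\beta_t$ such that $h_t$ maps $[\alpha_t,\beta_t]$ into $\eta[0,t]$, and maps $(-\infty,\alpha_t)$ and $(\beta_t,\infty)$ increasingly onto the two unbounded components of $\R\setminus\eta[0,t]$. If $t=T_x$ with $x<0$, then $\alpha_t=0$. The Markov property reads as follows.
\begin{itemize}
\item[(M)] If $\tau$ is a finite stopping time, then $\eta(\tau+\cdot)=h_\tau\circ\eta'$, where $\eta'$ is an $\SLE_\kappa$ independent of $\eta|_{[0,\tau]}$.
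\end{itemize}
We write $T'_x$ for the swallowing times of $\eta'$.

A \emph{marking} is a measurable rule which assigns to $\eta$ an a.s.\ locally finite subset of $(0,\infty)$, with a positive integer label on each of its points. We require that scaling $\eta$ by $\lambda$ dilates this set by a fixed positive power of $\lambda$ and keeps the labels. Let $w_r=w_r(\eta)$ be the sequence of labels of the points in $(r,\infty)$, read from left to right. Two infinite sequences \emph{share a tail} if they become equal after a finite initial segment is removed from each.

\begin{lemma}\label{criterion}
Suppose that for every $k$, with positive probability some label is at least $k$. Then a.s.\ $w_1(\eta^1)$ and $w_1(\eta^2)$ are infinite and do not share a tail.
\end{lemma}

\begin{proof}
The supremum of all labels is scale invariant, so it is a.s.\ constant, and by hypothesis it is infinite. It is the increasing limit of $\sup w_r$ as $r\downarrow0$, and the law of $w_r$ does not depend on $r$. Hence $w_1$ is a.s.\ unbounded.

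Suppose that $\Prob[w_1=\mathbf a]=q>0$ for some fixed sequence $\mathbf a$, which must then be unbounded. We have $\Prob[w_n=\mathbf a]=q$ for every integer $n\ge1$. So with probability at least $q$, we have $w_n=\mathbf a$ for infinitely many $n$. On this event, choose two such values of $n$ with a marked point between them. This shows that $\mathbf a$ equals a nontrivial shift of itself. Thus $\mathbf a$ is periodic, hence bounded, a contradiction.

So the law of $w_1$ has no atoms. Only countably many integer sequences share a tail with a given one, and the lemma follows by conditioning on $\eta^2$.
\end{proof}

A homeomorphism $\Phi$ of $\overline\Half$ preserves $\Half$ and $\R$, and is monotone on $\R$. The mirror image of $\eta^2$ is also an $\SLE_\kappa$ independent of $\eta^1$. In both theorems it therefore suffices to exclude those $\Phi$ which are \emph{increasing} on $\R$.

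\section{Proof of Theorem 1}

Fix $\kappa\in(4,8)$ and let $\Gamma$ be the range of $\eta$. A \emph{gap} is a component of $\R\setminus\Gamma$, and its \emph{pocket} is the component of $\Half\setminus\Gamma$ which borders it. Two distinct gaps are \emph{neighbors} if their pockets have a common boundary point in $\Half$. The \emph{degree} of a gap is its number of neighbors. We use the following known description of the outer boundary of $\Gamma$.

\begin{proposition}\label{duality}
Almost surely, the left and right boundaries $\eta^L,\eta^R\subset\Gamma$ are simple curves from $0$ to $\infty$, with $\eta^L\cap\R=\Gamma\cap(-\infty,0]$ and $\eta^R\cap\R=\Gamma\cap[0,\infty)$. The pockets are the regions enclosed between $\R$ and the excursions of these curves from $\R$. The two curves meet in $\Half$.
\end{proposition}

\begin{proof}
The first two sentences are SLE duality. By \cite[Theorem 1.4]{MS}, $\eta^L$ is an $\SLE_{16/\kappa}(\frac{16}\kappa-4;\frac8\kappa-2)$ curve, so it avoids $(0,\infty)$ by \cite[Lemma 2.1]{MW}; the case of $\eta^R$ is symmetric. By \cite[Theorem 1.2]{MW}, there is a.s.\ a time $t>0$ with $\eta(0,t)\cap\eta(t,\infty)=\emptyset$. The cut point $\eta(t)\neq0$ lies on every path in $\Gamma$ from $0$ to $\infty$. Hence it lies on both boundaries, and so in $\Half$.
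\end{proof}

Distinct excursions of a simple curve do not meet in $\Half$, so neighbors lie on opposite sides of $0$. We mark the right endpoint of each gap in $(0,\infty)$ of nonzero degree, and label it by that degree. The next lemma shows that this is a marking.

\begin{lemma}\label{finite}
Almost surely, for all $0<a<b$ in $\Gamma\cap\R$, only finitely many pairs of neighbors involve a gap contained in $(a,b)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the closed arc of $\eta^R$ from $a$ to $b$. The set $\gamma\cap\eta^L$ is compact and disjoint from $\R$. By continuity and transience, it meets only finitely many excursions of $\eta^L$ and of $\eta^R$. Each pair in question corresponds to two of these excursions.
\end{proof}

To produce large degrees, we create one neighbor and let the remainder of the curve supply the others.

\begin{lemma}\label{large}
For every $k\ge0$ and all $0<a<b$, with positive probability $[a,b]$ is contained in a gap of degree at least $k$.
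\end{lemma}

\begin{proof}
The case $k=0$ is (S2). Assume the statement for $k$ and all intervals, and fix $[a,b]$.

\emph{The first neighbor.} Since $\eta^L$ and $\eta^R$ meet in $\Half$, a.s.\ there are rationals $x<0<y$ lying in neighboring gaps, and $T_x\ne T_y$. By countability and reflection symmetry, there are fixed $x<0<y$ which, with positive probability, lie in neighboring gaps and satisfy $T_x<T_y$. By scaling we may take $y=a$. Put $\tau=T_x$ and $h=h_\tau$.

On this event, the pocket $V$ at $x$ is a bounded component of $\Half\setminus\eta[0,\tau]$, while the pocket at $a$ lies in $H_\tau$. A common boundary point in $\Half$ therefore lies on $\partial H_\tau$. As $h((-\infty,0])\subset\R$, this point is $h(c)$ for some $c>0$. So the event
\[
E=\{\tau<T_a,\ x\notin\Gamma,\text{ and }h(c)\in\Half\cap\partial V\text{ for some }c>0\}
\]
has positive probability. It is determined by $\eta|_{[0,\tau]}$, since the curve stays in $\overline{H_\tau}$ after time $\tau$.

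\emph{The other $k$ neighbors.} Condition on $\eta|_{[0,\tau]}$ and suppose that $E$ occurs. Choose a compact interval $J\subset(0,\infty)$ containing both $c$ and the interval $h^{-1}([a,b])$. By (M) and the induction hypothesis, with positive conditional probability $J$ lies in a gap of $\eta'$ with at least $k$ neighbors. Let $P$ be its pocket, and let $V_1,\dots,V_k$ be the pockets of $k$ of these neighbors.

The map $h$ sends components of $\Half\setminus\eta'$ to components of $\Half\setminus\Gamma$. The interval $[a,b]$ then lies in a gap of $\eta$ whose pocket is $h(P)$. Each $V_i$ borders an interval of $(-\infty,0)$, and $h$ maps this half-line onto $(-\infty,\eta(\tau))$. So $h(V_1),\dots,h(V_k)$ are distinct pockets of $\eta$, each having a boundary point in $\Half$ in common with $h(P)$. The pocket $V$ has one too, namely $h(c)$, and it differs from the others because it lies outside $H_\tau$. The gap containing $[a,b]$ thus has degree at least $k+1$.
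\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $\Phi$ is increasing on $\R$ and maps the range of $\eta^1$ onto that of $\eta^2$. It maps gaps to gaps, preserving their order and their degrees. For all large $r$ we then have $\Phi(r)>1$ and $w_r(\eta^1)=w_{\Phi(r)}(\eta^2)$. So $w_1(\eta^1)$ and $w_1(\eta^2)$ share a tail. By Lemmas~\ref{criterion} and~\ref{large}, this has probability zero.
\end{proof}

\section{Proof of Theorem 2}

Fix $\kappa\ge8$. This time we mark points of the time axis. Call $t$ a \emph{crossing time} if $\eta(t)\in(0,\infty)$ and there is $p<t$ such that $\eta(p)\in(-\infty,0)$ and $\eta[p,t)$ avoids $(0,\infty)$. The curve visits $(-\infty,0)$ between any two crossing times and never returns to $0$. By continuity, the crossing times are therefore locally finite in $(0,\infty)$.

Given a crossing time $t$, take the smallest $p$ as above, and set
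\begin{align*}
x&=\text{the leftmost point of }\eta[0,t]\cap\R,\\
s&=\text{the last time before $t$ at which $\eta$ visits $x$},\\
m&=\inf\{u>s:\eta(u)\in\eta[0,p]\}.
\end{align*}
We mark $t$ if $p<m<t$. In that case $A=\eta[p,m]$ is a compact set disjoint from $[0,\infty)$. The label of $t$ is the number of \emph{trips} from $A$ to $[0,\infty)$, meaning the largest $k$ for which there are times $u_1<v_1<\dots<u_k<v_k$ with $\eta(u_i)\in A$ and $\eta(v_i)\in[0,\infty)$. This number is at least $1$, and it is finite by continuity and transience. So we have defined a marking.

The purpose of $m$ is to make $A$ contain an arc of $\partial H_t$ next to $x$, which the future curve can revisit many times.

\begin{lemma}\label{trips}
For every $k$, with positive probability some label is at least $k$.
\end{lemma}

\begin{proof}
Let $\tau=T_{-1}$, and let $t$ be the first time after $\tau$ at which $\eta$ hits $[0,\infty)$. Then $t$ is a stopping time and a crossing time, with $p\le\tau$.

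\emph{Step 1: a.s.\ $t$ is marked, and $x\notin\eta[0,p]\cup\eta[m,t]$.} Apply (M) at $\tau$. The curve $\eta'$ hits $(-\infty,0)$ at arbitrarily small times, and $h_\tau$ maps this half-line onto $(-\infty,-1)$. Hence $x<-1$, so $x\notin\eta[0,\tau]$. It follows that $p\le\tau<s<m$, and then $x\notin\eta[m,t]$ by the definition of $s$.

It remains to check that $m<t$. Let $c\in(0,\beta_\tau]$ be the smallest real number with $h_\tau(c)\in[0,\infty)$. By (S3), $t=\tau+T'_c$. For $y<c$ close to $c$, the point $h_\tau(y)$ lies in $\eta[0,\tau]$. It is not in the compact set $\eta[p,\tau]$, because that set does not contain $h_\tau(c)$. So it lies in $\eta[0,p]$. By (S3), $\eta$ visits this point at time $\tau+T'_y<t$. By (S3) and continuity, these times tend to $t$ as $y\uparrow c$, so they eventually exceed $s$. Thus $m<t$.

\emph{Step 2: making $k$ trips.} By Step 1, all points of $\eta[0,t]$ sufficiently close to $x$ belong to $A$. Since $h_t(\alpha_t)=x\ne h_t(0)$, we have $\alpha_t<0$, and $h_t$ maps $[\alpha_t,\alpha_t+\varepsilon]$ into $A$ for some $\varepsilon\in(0,|\alpha_t|)$. Condition on $\eta|_{[0,t]}$, choose $x_1>\dots>x_{k+1}$ in this interval, and now let $\eta'$ be the curve given by (M) at time $t$.

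By (S3), $\eta'$ is at $x_i$ at time $T'_{x_i}$ and has not yet swallowed $x_{i+1}$. Apply (M) to $\eta'$ at that time, and then (S1) to the preimages of $x_{i+1}$ and of an unswallowed point of $(\beta_t,\infty)$. We find that, given the past, $\eta'$ has positive probability of visiting $(\beta_t,\infty)$ between $T'_{x_i}$ and $T'_{x_{i+1}}$. So with positive probability it does this for every $i=1,\dots,k$. Since $h_t(x_i)\in A$ and $h_t((\beta_t,\infty))\subset(0,\infty)$, the label of $t$ is then at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $\Phi\circ\eta^1=\eta^2\circ\psi$, with $\Phi$ increasing on $\R$. The map $\psi$ is increasing and $\Phi(0)=0$, so $\Phi$ preserves each half-line. Hence $\psi$ matches the crossing times of the two curves, together with their times $p,s,m$ and their numbers of trips. Thus $w_r(\eta^1)=w_{\psi(r)}(\eta^2)$ for all $r>0$, and $w_1(\eta^1)$ and $w_1(\eta^2)$ share a tail. By Lemmas~\ref{criterion} and~\ref{trips}, this has probability zero.
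\end{proof}

\end{document}
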